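\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\git}{/\!\!/}
\newcommand{\co}{\colon\thinspace}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
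\newcommand{\calC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A rigidity theorem for linear symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a sufficiently large faithful unitary representation of a compact Lie group, and the group itself, can be recovered from the singularity of the symplectic quotient at its vertex. For connected groups, the smooth structure suffices. The proof uses the fact, established here without any largeness assumption, that the Poisson algebra of a linear symplectic quotient determines its K\"ahler structure. The converse is false, and the example showing this disproves the conjecture that linear symplectic quotients are normal and Gorenstein.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A closed subgroup $K$ of the unitary group of a finite dimensional Hermitian vector space $V$ acts with a homogeneous quadratic moment map $J\co V\to\fk^*$. Write $G=K_\C\subset\GL(V)$ for its complexification. The \emph{shell} is the cone
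\[
    Z=J^{-1}(0)=\{v\in V : \ip{v}{\xi v}=0 \text{ for all } \xi\in\fg\},
\]
and the \emph{linear symplectic quotient} is $M_0=Z/K$. We call the image of $0$ its \emph{vertex}. The space $M_0$ carries a Poisson algebra $\calC^\infty(M_0)$ of smooth functions and a graded subalgebra $\R[M_0]$ of regular functions. By Sjamaar and Lerman \cite{SL}, such spaces are the local models for all reduced spaces of Hamiltonian actions of compact groups.

This paper asks how much of the pair $(K,V)$ is remembered by $M_0$. Objects attached to a second pair $(K',V')$ carry a prime, and the two pairs are \emph{equivalent} if a unitary isomorphism $V\to V'$ conjugates $K$ to $K'$. Following Schwarz \cite{GWSlifting}, $V$ is \emph{$k$-modular} if, for each $j\geq1$, the points with $j$-dimensional $G$-isotropy have complex codimension at least $j+k$. Set $r=\dim K$. We say that $V$ is \emph{very large} if some point of $Z$ has finite isotropy group and $V$ is $(2r+1)$-modular; when $r=1$, we only require $2$-modularity. A connected simple group has only finitely many representations with $V^K=\{0\}$ that are not very large; see Lemma \ref{lem:modular}. Our main result reads as follows.

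\begin{theorem}
\label{mainthm}
Let $K\subset\U(V)$ and $K'\subset\U(V')$ be closed subgroups. Assume that $V$ is very large, $V^K=\{0\}$, and $\dim K'\leq\dim K$.
\begin{enumerate}
\item If a neighborhood of the vertex of $M_0$ is symplectomorphic to an open subset of $M_0'$, then $(K,V)$ and $(K',V')$ are equivalent.
\item If such a neighborhood is merely diffeomorphic to an open subset of $M_0'$, then a real linear isomorphism $V\to V'$ carries $K$ to $K'$ and $Z$ to $Z'$. If moreover $K$ is connected, then $(K,V)$ and $(K',V')$ are equivalent.
\end{enumerate}
\end{theorem}

Nothing is assumed about $V'$, and the map need not be regular or graded. Thus a very large quotient cannot be produced by a group of smaller dimension, and it is produced by a group of the same dimension in only one way. In particular, very large representations without fixed vectors are classified by their symplectic quotients.

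Earlier work has mostly concerned finite $K'$. Farsi, Herbig, and Seaton \cite{FHS} identified the $2$-dimensional torus quotients with orbifolds. Herbig and Seaton \cite{HSimp} proved that a circle quotient with $V^K=\{0\}$ and dimension greater than $2$ admits no graded regular symplectomorphism to a linear orbifold. These circle representations are very large, so their theorem is contained in the case $r=1$, $\dim K'=0$ of ours. Herbig, Schwarz, and Seaton \cite{HSSorb} then excluded orbifolds for most representations of arbitrary compact groups. In \cite{HSStori}, the same authors solved the isomorphism problem among groups whose identity components are tori: under a sharp codimension condition, the complex symplectic quotient determines $G$ and $V\oplus V^*$, and there are real analogues. We know of no earlier reconstruction theorem for a group with nonabelian identity component. For $\SU_2$, Herbig, Herden, and Seaton \cite{HHSsu2} distinguished the quotients of dimension at most $38$, apart from one isomorphic pair, by computing Hilbert series. Theorem \ref{mainthm} applies to all $\SU_2$-quotients with $V^K=\{0\}$ of dimension at least $28$, and so covers the remaining range.

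The first step of the proof needs no largeness. The Kempf--Ness theorem identifies $M_0$ with the affine variety $V\git G$, and the function $h(v)=|v|^2$ on $M_0$ is a potential for the reduced K\"ahler structure. A symplectomorphism has no reason to respect this structure, but it can be replaced by one that does.

\begin{theorem}
\label{thrm:Kaehler}
Assume that $V^K=\{0\}$ and that a neighborhood of the vertex of $M_0$ is symplectomorphic to an open subset of $M_0'$. Then there is a graded regular symplectomorphism $\varphi\co M_0\to M_0'$ that satisfies $h'\circ\varphi=h$ and is an isomorphism of varieties $V\git G\to V'\git G'$.
\end{theorem}

The second step recovers $\fk\subset\mathfrak{u}(V)$ from the $6$-jet of $h$ at a single smooth point. It is an analogue for quotients of Allendoerfer's rigidity theorem for submanifolds of Euclidean space \cite{Allendoerfer}, with modularity playing the role of the type number.

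The converse of Theorem \ref{thrm:Kaehler} is false.

\begin{theorem}
\label{thrm:NonNormal}
There is a representation $V=\C^{17}$ of $\SU_2\times\SU_3\times\T^3$ and a representation $V'=\C^3$ of a compact abelian group such that some isomorphism $V\git G\to V'\git G'$ carries $h$ to $h'$, yet the $4$-dimensional quotients $M_0$ and $M_0'$ are not diffeomorphic. The ring $\R[M_0]$ is neither normal nor Cohen--Macaulay, and its Hilbert series is
\begin{equation}
\label{eq:Hilb}
    \frac{1-q^2+2q^4+2q^7+2q^9-4q^{11}-q^{14}-q^{16}}{(1-q^2)^2(1-q^4)(1-q^7)^2}.
\end{equation}
\end{theorem}

This disproves \cite[Conjecture 1.2]{HSSsing}, which states that the complexification of $M_0$ always has symplectic singularities and is graded Gorenstein. It also disproves the conjecture of Herbig and Seaton on Hilbert series. The latter amounts to $\Hilb(1/q)=q^{\dim M_0}\Hilb(q)$, see \cite[Conjecture 1.2 and Corollary 1.7]{HHScomp}, and would force \eqref{eq:Hilb} to have degree $-4$ rather than $-6$.

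The paper is arranged as follows. Section \ref{sec:background} collects the facts we need about symplectic quotients and modularity. Theorem \ref{thrm:Kaehler} is proved in Section \ref{sec:reduction}. In Section \ref{sec:reconstruction} we reconstruct the representation and obtain Theorem \ref{mainthm}(1). Part (2) is reduced to part (1) in Section \ref{sec:diffeo}, by showing that a second Poisson bracket on $\R[M_0]$ comes from a second symplectic form on $V$. Section \ref{sec:small} contains a pair of non-isomorphic groups with the same quotient, and the proof of Theorem \ref{thrm:NonNormal}.

We close with a word on the hypotheses of Theorem \ref{mainthm}. The bound on $\dim K'$ cannot be dropped, as circle quotients can be symplectomorphic to quotients by larger tori \cite{HLS}. By Subsection \ref{subsec:duality}, $2$-modularity is not enough in general. However, we do not expect the bound $2r+1$ to be optimal, and for tori of higher rank it is more restrictive than the condition in \cite{HSStori}.

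\section{Background}
\label{sec:background}

Here we fix terminology, state the results from invariant theory that will be used, and check that very large representations are plentiful. Scalar products are conjugate linear in the left entry. Throughout, $r=\dim K$ and $n=\dim_\C V$.

\subsection{Symplectic quotients and the Kempf--Ness theorem}
\label{subsec:KN}

The elements of $\calC^\infty(M_0)$, respectively $\R[M_0]$, are the restrictions to $Z$ of the $K$-invariant smooth, respectively polynomial, functions on $V$. Their brackets are computed from any invariant extensions. We put $\C[M_0]=\R[M_0]\otimes\C$. A \emph{diffeomorphism} between open subsets of symplectic quotients is a homeomorphism that identifies the germs of smooth functions. It is a \emph{symplectomorphism} if it preserves brackets. A diffeomorphism $M_0\to M_0'$ is \emph{graded regular} if it induces a graded isomorphism $\R[M_0']\to\R[M_0]$. Generators of $\R[M_0]$ embed $M_0$ in a Euclidean space, and every smooth function on $M_0$ is a smooth function of them \cite{GWSdiff}. Hence any bijection that induces a graded isomorphism of regular functions is a graded regular diffeomorphism.

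Let $\pi\co V\to V\git G$ be the quotient map. By the Kempf--Ness theorem \cite{KN,GWSkn}, a point $v$ lies in $Z$ if and only if the identity is a critical point of $g\mapsto|gv|^2$. In that case $Gv$ is closed, $|v|$ is minimal on $Gv$, and $G_v=(K_v)_\C$. Moreover, $\pi$ induces a homeomorphism $M_0\to V\git G$. Using it to regard $h$ as a function on $V\git G$, we have
\begin{equation}
\label{eq:hinf}
    h(\pi(v))=\inf_{g\in G}|gv|^2,\qquad v\in V.
\end{equation}

For $p\in Z$, set $E_p=(\fg p)^\perp$, and note that $p\in E_p$. By Luna's slice theorem \cite{Luna}, the map $x\mapsto\pi(p+x)$ induces an analytic isomorphism from a neighborhood of the origin in $E_p\git G_p$ to a neighborhood of $\pi(p)$. There is a dense open subset of $V\git G$, the \emph{principal stratum}, over which the complement of $E_p^{K_p}$ in $E_p$ has no nonconstant $G_p$-invariants. If $K_p$ is finite, then $Z$ is a manifold near $p$ with tangent space $E_p\oplus\fk p$. We write $Z^\circ$ for the open subset of $Z$ on which $K$ acts freely.

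\subsection{Very large representations}
\label{subsec:large}

Let $\fg_\rho$ be the set of nonzero $\xi\in\fg$ that have rank $\rho$ on $V$.

\begin{lemma}
\label{lem:modular}
The representation $V$ is $k$-modular if and only if
\begin{equation}
\label{eq:modular}
    \dim\fg_\rho\leq\rho-k\quad\text{whenever }\fg_\rho\neq\emptyset.
\end{equation}
If $\fg$ is semisimple and $\dim\mathfrak{s}V>3r^2$ for each simple ideal $\mathfrak{s}$ of $\fg$, then $V$ is very large.
\end{lemma}
\begin{proof}
Project the set $\{(\xi,v):\xi\neq0,\ \xi v=0\}$ to each of its factors. Both $k$-modularity and \eqref{eq:modular} then say that its dimension is at most $n-k$.

Now let $\fg$ be semisimple and $\xi\neq0$. The conjugates of $\xi$ span a nonzero ideal, so some simple ideal $\mathfrak{s}$ lies in the span of $r$ of them. Hence $\dim\mathfrak{s}V\leq r\rank\xi$, and $\rank\xi\geq3r+1$. This gives \eqref{eq:modular} with $k=2r+1$. In particular, generic isotropy groups are finite. By Popov's criterion \cite{Popov}, a representation of a semisimple group with reductive generic isotropy has closed generic orbits, and closed orbits meet $Z$.
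\end{proof}

For the circle, \eqref{eq:modular} shows that $V$ is very large exactly when it has at least three nonzero weights and both signs occur. For $\SU_2$ with $V^K=\{0\}$ and $n\geq17$, nonzero nilpotent elements have rank at least $9$ and nonzero semisimple elements have rank at least $10$, so $V$ is very large.

\section{Reduction to isomorphisms preserving the K\"ahler potential}
\label{sec:reduction}

In this section we prove Theorem \ref{thrm:Kaehler}. We first replace a local map by a graded regular one, and then correct the latter so that it preserves $h$. Throughout, $V^K=\{0\}$. Invariant functions then have no linear term, so near the vertex
\begin{equation}
\label{eq:bigO}
    f-f(0)=O(h)\quad\text{for every smooth function $f$.}
\end{equation}

A curve $\gamma$ in $M_0$ is \emph{smooth} if $f\circ\gamma$ is smooth for each $f\in\calC^\infty(M_0)$. Its \emph{velocity} is the functional $f\mapsto(f\circ\gamma)'(0)$.

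\begin{lemma}
\label{lem:vertex}
Let $\chi$ be a diffeomorphism from a neighborhood of the vertex of $M_0$ to an open subset of $M_0'$. Then $\chi$ maps the vertex to the vertex, and $(V')^{K'}=\{0\}$.
\end{lemma}
\begin{proof}
If $\gamma$ is a smooth curve in $M_0$ with $\gamma(0)=0$, then $h\circ\gamma$ has a minimum at $0$, so $h(\gamma(s))=O(s^2)$. By \eqref{eq:bigO}, $\gamma$ has velocity zero. The same must hold for smooth curves through $\chi(0)$. But $s\mapsto[(1+s)v']$ has nonzero velocity for $0\neq v'\in Z'$, and so does $s\mapsto[sv']$ for $0\neq v'\in(V')^{K'}$.
\end{proof}

\begin{remark}
\label{rem:strata}
Herbig and Seaton \cite[Section 1]{HSimp} raise the question of whether $\calC^\infty(M_0)$, without its bracket, determines the orbit type stratification. It does. By \cite{SL}, any reduced space is locally the product of a stratum with a linear quotient without fixed vectors. The above argument then shows that the velocities of smooth curves through a point form the tangent space of its stratum. The connected strata are the components of the sets on which the dimension of this space is constant.
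\end{remark}

The next proof is a rescaling argument of the kind used for affine quotients in \cite{GWSauto}.

\begin{proposition}
\label{prop:graded}
If $\chi$ is as in Lemma \ref{lem:vertex}, then there is a graded regular diffeomorphism $\chi_0\co M_0\to M_0'$. If $\chi$ is a symplectomorphism, so is $\chi_0$.
\end{proposition}
\begin{proof}
A smooth germ $f$ at the vertex has a Taylor expansion $f(sv)\sim\sum_d s^df_d(v)$ for $v\in Z$, with uniquely determined $f_d\in\R[M_0]_d$. We have $f=O(h^{d/2})$ if and only if $f_j=0$ for all $j<d$. These conditions define a filtration on the algebra of germs whose associated graded Poisson algebra is $\R[M_0]$. By Lemma \ref{lem:vertex}, \eqref{eq:bigO} applies on both sides, so $h'\circ\chi=O(h)$ and $h=O(h'\circ\chi)$. Hence $\chi^*$ and its inverse preserve the filtrations. We obtain a graded isomorphism $\lambda\co\R[M_0']\to\R[M_0]$, which is Poisson if $\chi$ is.

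Fix $v\in Z$, and for small $s>0$ let $v_s'\in Z'$ represent $\chi([sv])$. Then $|v_s'|=O(s)$, so $v_s'/s$ has a limit point $v'\in Z'$ as $s\to0$. For every $f\in\R[M_0']_d$,
\[
    \lambda(f)(v)=\lim_{s\to0}s^{-d}f(v_s')=f(v').
\]
Thus $\lambda$ is the pullback by a map $\chi_0\co M_0\to M_0'$. The same holds for $\lambda^{-1}$, so $\chi_0$ is bijective.
\end{proof}

We normalize the derivation $\{h,\cdot\}$ of $\C[M_0]$ by a universal constant so that it multiplies polynomials of bidegree $(a,b)$ in $(v,\bar v)$ by $a-b$, and we call the result $\delta$. Then $\delta$ is diagonalizable on $\C[M_0]_d$ with eigenvalues in $[-d,d]$, and
\begin{equation}
\label{eq:holo}
    \C[V]^G_d=\{f\in\C[M_0]_d:\delta f=d\cdot f\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thrm:Kaehler}]
By Proposition \ref{prop:graded}, we may identify $M_0$ and $M_0'$ together with their graded Poisson algebras. Then $h$ and $h'$ are two elements of the Lie algebra $\R[M_0]_2$.

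We first arrange that they commute. Let $L$ be the identity component of the centralizer of $K$ in the real symplectic group of $V$. It is a reductive group with maximal compact subgroup $L\cap\U(V)$. It preserves $J$, so it acts on $M_0$ by graded regular symplectomorphisms. Its Lie algebra is $\R[V]^K_2$, which surjects onto $\R[M_0]_2$. Hence the image $\bar L$ of $L$ in $\GL(\R[M_0]_2)$ is the adjoint group of the reductive Lie algebra $\R[M_0]_2$. The image of $L\cap\U(V)$ is a maximal compact subgroup of $\bar L$, and it fixes $h$. The flow of $h'$ gives a one-parameter subgroup of $\bar L$, which is compact because it comes from scalar multiplication on $V'$. It can therefore be conjugated into the stabilizer of $h$. After changing our identification by an element of $L$, we have $\{h,h'\}=0$, and $\delta$ commutes with $\delta'$.

We claim that now $h=h'$. The function $h'/h$ on $Z\smallsetminus\{0\}$ is homogeneous of degree zero, so it attains its maximum $c$ at some point $v$. Then $h'-ch$ attains its maximum on $Z$ at $v$. The local Hamiltonian flow of a real invariant polynomial preserves $Z$, so
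\[
    \{h'-ch,f\}(v)=0\quad\text{for all } f\in\C[M_0].
\]
Since $\pi(v)\neq\pi(0)$, some $f\in\C[V]^G_d$ with $d>0$ does not vanish at $v$. By \eqref{eq:holo}, $\C[V]^G_d$ is stable under $\delta'$, so we may assume that $\delta'f=wf$, where $w\leq d$. The displayed equation gives $w=cd$. Hence $c\leq1$, that is, $h'\leq h$. By symmetry, $h=h'$.

It follows that $\delta=\delta'$, and then \eqref{eq:holo} gives $\C[V]^G=\C[V']^{G'}$.
\end{proof}

\section{Reconstruction of the representation}
\label{sec:reconstruction}

We now show that $(K,V)$ is determined by the variety $V\git G$ together with the function $h$. Subsection \ref{subsec:wide} isolates the condition on $V$ that is actually needed. In Subsection \ref{subsec:jet} we recover the Lie algebra, and in Subsection \ref{subsec:group} the group.

\subsection{Wide points}
\label{subsec:wide}

Let $p\in Z$ have finite isotropy group, so that $E_p$ has codimension $r$ in $V$. For $\xi\in\fg$, let $A_\xi\co E_p\to E_p$ be the \emph{compression} of $\xi$, that is, $\xi|_{E_p}$ followed by orthogonal projection to $E_p$. Consider the closed algebraic cone
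\[
    \Delta_p=\{x\in E_p: A_\xi x=0\text{ for some nonzero }\xi\in\fg\}.
\]
If $\Delta_p\neq E_p$, then $\xi\mapsto A_\xi$ is injective. We call $p$ \emph{wide} if $p\in Z^\circ$ and $\Delta_p$ has codimension at least $\min(2,r)$ in $E_p$. The latter condition means that some subspace of $E_p$ of dimension $\min(2,r)$ contains no nonzero point of $\Delta_p$. Hence the wide points form an open subset of $Z$.

\begin{lemma}
\label{lem:trivial}
Suppose that $\Delta_p\neq E_p$. If $\nu\in\U(V)$ normalizes $\fg$ and is the identity on $E_p$, then $\nu$ is the identity.
\end{lemma}
\begin{proof}
The elements $\xi$ and $\nu\xi\nu^{-1}$ of $\fg$ have the same compression, so they are equal. As $\nu p=p$, it follows that $\nu$ is the identity on $\fg p$ as well.
\end{proof}

\begin{lemma}
\label{lem:wide}
A very large representation has a wide point.
\end{lemma}
\begin{proof}
Choose $p\in Z$ with finite isotropy group of the least possible order. Let $k=2r+1$, or $k=2$ if $r=1$. For $\xi\in\fg_\rho$ we have $\rank A_\xi\geq\rho-2r$, and $\ker A_\xi$ depends only on the line through $\xi$. By \eqref{eq:modular}, the union of these kernels over $\fg_\rho$ has codimension at least
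\[
    (\rho-2r)-(\dim\fg_\rho-1)\geq k+1-2r\geq\min(2,r).
\]
This bounds the codimension of $\Delta_p$. Near the orbit of $p$, the shell is a $K$-manifold with slice $E_p$. By the choice of $p$, the group $K_p$ acts trivially on $E_p$, so it is trivial by Lemma \ref{lem:trivial}.
\end{proof}

Wide points can exist far below the range of Lemma \ref{lem:wide}. For example, let $\SU_\ell$, $\ell\geq2$, act on $\ell\times m$ matrices, and let $p=(1\,|\,0)$. Then $\Delta_p$ is the set where the block formed by the last $m-\ell$ columns has rank less than $\ell$, so $p$ is wide as soon as $m\geq2\ell+1$.

\subsection{The $6$-jet of the K\"ahler potential}
\label{subsec:jet}

Fix $p\in Z^\circ$, write $E=E_p$, and define
\[
    F_p(x)=\inf_{g\in G}|g(p+x)|^2,\qquad x\in E.
\]
By \eqref{eq:hinf}, this is $h$ in the chart $x\mapsto\pi(p+x)$. For Hermitian $a,b\in\fg$, the number $\ip{ap}{bp}$ is real because $\ip{p}{[a,b]p}=0$. We can therefore choose a real basis $a_1,\dots,a_r$ of $\sqrt{-1}\,\fk$ such that $a_1p,\dots,a_rp$ is an orthonormal basis of $\fg p$. Put $A_i=A_{a_i}$ and $a(s)=\sum s_ia_i$ for $s\in\R^r$. For $x\in E$, put
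\[
    m_i(x)=\ip{x}{A_ix},\qquad B_{ij}(x)=\ip{a_ip}{a_jx},\qquad C(s)=\ip{p}{a(s)^3p}.
\]
We have $B_{ij}(x)-B_{ji}(x)=\ip{[a_j,a_i]p}{x}=0$, and
\begin{equation}
\label{eq:blocks}
    a_jx=A_jx+\sum_iB_{ij}(x)\,a_ip.
\end{equation}
Let $m$ be the column vector with entries $m_i(x)$, and let $\beta$ and $\gamma$ be the symmetric matrices with entries $2\re B_{ij}(x)$ and $\re\ip{a_ix}{a_jx}$.

\begin{lemma}
\label{lem:expansion}
The function $F_p$ is real analytic near $0$. Every term in the Taylor series of $F_p(x)-|p+x|^2$ has degree at least $2$ in $x$ and at least $2$ in $\bar x$, and
\begin{equation}
\label{eq:expansion}
\begin{split}
    F_p(x)=|p+x|^2&-\tfrac12m^{t}m+\tfrac12m^{t}\beta m\\
    &+\big(\tfrac12m^{t}(\gamma-\beta^2)m-\tfrac16C(m)\big)+O(|x|^7),
\end{split}
\end{equation}
where the three terms following $|p+x|^2$ have degrees $4$, $5$, and $6$.
\end{lemma}
\begin{proof}
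Since $p$ and $x$ are orthogonal to $\fg p$, we have $\ip{p+x}{a_i(p+x)}=m_i(x)$. Hence
\[
    |e^{a(s)/2}(p+x)|^2=|p+x|^2+s^tm+R(s,x),
\]
where
\[
    R(s,x)=\tfrac12s^t(1+\beta+\gamma)s+\tfrac16C(s)+O(|s|^3|x|+|s|^4).
\]
Treat $m$ as an independent variable for the moment. By the implicit function theorem, for small $(m,x)$ the function $s\mapsto s^tm+R(s,x)$ has a unique small critical point
\[
    s=-(1+\beta+\gamma)^{-1}m+O(|m|^2),
\]
which depends analytically on $(m,x)$. The critical value vanishes to second order along $m=0$ and equals
\[
    -\tfrac12m^t(1+\beta+\gamma)^{-1}m-\tfrac16C(m)+O(|m|^3|x|+|m|^4).
\]
By the polar decomposition of $G$, a critical point in $s$ is a critical point of $g\mapsto|g(p+x)|^2$, and so it is a global minimum by the Kempf--Ness theorem. Substituting $m=m(x)$, which has bidegree $(1,1)$, gives all the assertions.
\end{proof}

The statement about degrees says that the linear slice provides canonical coordinates in the sense of Bochner \cite{Bochner}. Step 1 below is the usual proof that such coordinates are unique.

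\begin{proposition}
\label{prop:jet}
Let $p\in Z$ be wide, let $p'\in(Z')^\circ$, and assume that $\dim K'\leq\dim K$. Let $\psi\co(E_p,0)\to(E'_{p'},0)$ be a biholomorphic germ with $F'_{p'}\circ\psi=F_p$. Then $\psi$ extends to a unitary isomorphism $u\co V\to V'$ such that $up=p'$ and $u\fk u^{-1}=\fk'$.
\end{proposition}
\begin{proof}
In an identity between power series in $x$ and $\bar x$, we may replace $\bar x$ by an independent variable $\bar y$. We will do so repeatedly.

\emph{Step 1: $\psi$ is linear.} Let $u_0$ be the derivative of $\psi$ at $0$. By Lemma \ref{lem:expansion}, the terms of $F'_{p'}\circ\psi=F_p$ that are linear in $\bar x$ give
\[
    \ip{u_0y}{p'+\psi(x)}=\ip{y}{p+x}.
\]
Hence $u_0^*p'=p$ and $u_0^*\psi(x)=x$. So $\psi=u_0$ is unitary and sends $p$ to $p'$. We use it to identify $E'_{p'}$ with $E=E_p$. Then the two expansions \eqref{eq:expansion} agree term by term.

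\emph{Step 2: degree $4$.} With $r'=\dim K'$, we obtain
\begin{equation}
\label{eq:quartic}
    \sum_{i=1}^{r}\ip{y}{A_ix}^2=\sum_{j=1}^{r'}\ip{y}{A_j'x}^2,\qquad x,y\in E.
\end{equation}
Equivalently, $\sum A_ix\otimes A_ix=\sum A'_jx\otimes A'_jx$. For $x\notin\Delta_p$, the vectors $A_ix$ are linearly independent. This tensor, as a map $E^*\to E$, then has their span as its image, and the image is contained in the span of the $A_j'x$. As $r'\leq r$, we conclude that $r'=r$ and that the two spans coincide. Thus
\[
    A_j'x=\sum_ic_{ji}(x)A_ix,
\]
where the $c_{ji}$ are holomorphic on $E\smallsetminus\Delta_p$ and homogeneous of degree zero. If $r\geq2$, they extend across $\Delta_p$ by Hartogs' theorem and are therefore constant. If $r=1$, then \eqref{eq:quartic} gives $A_1'=\pm A_1$ directly. The constant matrix $(c_{ji})$ is real because the $A_i$ and $A_j'$ are Hermitian, and it is orthogonal by \eqref{eq:quartic}. After an orthogonal change of the basis $a_1',\dots,a_r'$, we have $A_i'=A_i$ for all $i$, and $m'=m$.

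\emph{Step 3: degree $5$.} The terms of degree $3$ in $x$ and $2$ in $\bar x$ give
\[
    \sum_{i,j}\big(B_{ij}(x)-B'_{ij}(x)\big)\ip{y}{A_ix}\ip{y}{A_jx}=0.
\]
For fixed $x\notin\Delta_p$, the vector $(\ip{y}{A_ix})_i$ takes every value in $\C^r$. Since $B$ and $B'$ are symmetric, $B=B'$.

Let $u\co V\to V'$ be the unitary map that is the identity on $E$ and sends $a_ip$ to $a_i'p'$, and use it to identify $V'$ with $V$. Let $\theta\co\fg\to\fg'$ be the complex linear map with $\theta a_i=a_i'$. It commutes with taking adjoints, and by \eqref{eq:blocks},
\begin{equation}
\label{eq:agree}
    (\theta\xi)x=\xi x\quad\text{for all }\xi\in\fg,\ x\in E.
\end{equation}

\emph{Step 4: degree $6$.} We now know that $\beta'=\beta$ and $\gamma'=\gamma$, so $C(m)=C'(m)$. Using again that $(\ip{y}{A_ix})_i$ takes every value, we get $C=C'$.

\emph{Step 5: $\theta$ is the identity.} For $\xi,\eta\in\fg$ and $x,y\in E$,
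\[
    \ip{y}{[\xi,\eta]x}=\ip{\xi^*y}{\eta x}-\ip{\eta^*y}{\xi x}.
\]
By \eqref{eq:agree}, the elements $[\theta\xi,\theta\eta]$ and $\theta[\xi,\eta]$ of $\fg'$ therefore have the same compression to $E$. Compression is injective on $\fg'$ by Step 2, so $\theta$ is a homomorphism of Lie algebras. Consider the trilinear form
\[
    D(\xi,\eta,\zeta)=\ip{p}{\xi\eta\zeta p}-\ip{p}{(\theta\xi)(\theta\eta)(\theta\zeta)p}.
\]
As $p\in E$, Equation \eqref{eq:agree} gives $\ip{p}{\xi\eta p}=\ip{p}{(\theta\xi)(\theta\eta)p}$. Exchanging two adjacent arguments of $D$ changes it by a difference of this kind, with one argument a bracket. Hence $D$ is symmetric. By Step 4 we have $D(a,a,a)=0$ for Hermitian $a$, so $D=0$. This says that $\ip{a_ip}{(a_j-a_j')a_kp}=0$ for all $i,j,k$. The Hermitian operator $a_j-a_j'$ also vanishes on $E$, so it is zero. Therefore $\fk=\fk'$.
\end{proof}

\subsection{Recovery of the group}
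\label{subsec:group}

It remains to allow $V'$ to have nontrivial principal isotropy and to account for the components of $K$.

\begin{theorem}
\label{thrm:lift}
Assume that $Z$ has a wide point and that $\dim K'\leq\dim K$. Then every isomorphism $\varphi\co V\git G\to V'\git G'$ with $h'\circ\varphi=h$ is induced by a unitary isomorphism $u\co V\to V'$ with $uKu^{-1}=K'$.
\end{theorem}
\begin{proof}
Since the wide points form an open set, we can choose a wide point $p$ such that $\varphi(\pi(p))$ lies in the principal stratum. Let $p'\in Z'$ lie over $\varphi(\pi(p))$, and let $H=K'_{p'}$.

Consider the representation of $K_1=N_{K'}(H)/H$ on $V_1=(V')^H$, in which $p'$ has trivial isotropy. For $v\in V_1$, the functional $J'(v)$ is $H$-invariant. It is thus determined by its restriction to $(\fk')^H$, which lies in the Lie algebra of $N_{K'}(H)$. So the shell of $V_1$ is $Z'\cap V_1$, and the infimum in \eqref{eq:hinf} for a point of $V_1$ is the same for $(K_1)_\C$ as for $G'$. Also $(\fg'p')^H=(\fg')^Hp'$, so the slice of $V_1$ at $p'$ is $(E'_{p'})^H$.

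By Luna's theorem, $E_p$ and $(E'_{p'})^H$ provide holomorphic charts at $\pi(p)$ and $\pi'(p')$. In these charts, $\varphi$ is a germ $\psi$ to which Proposition \ref{prop:jet} applies, with $(K_1,V_1)$ as the second pair. We obtain a unitary isomorphism $u\co V\to V_1$ with $u\fk u^{-1}=\fk_1$. In particular, $\dim K_1=\dim K\geq\dim K'$. So $H$ is finite and is normalized, hence centralized, by the identity component of $K'$. It therefore acts trivially on $\fg'p'$. A finite principal isotropy group also acts trivially on the slice $E'_{p'}$. Thus $H$ is trivial, and $(K_1,V_1)=(K',V')$.

The maps $\pi'\circ u$ and $\varphi\circ\pi$ are invariant under the identity component of $G$ and agree on $E_p$ near $p$. Hence they agree on a neighborhood of $p$ in $V$, and so everywhere. Identify $V'$ with $V$ by $u$. Then $K$ and $K'$ have the same Lie algebra, the same shell, and the same holomorphic invariants. By the Kempf--Ness theorem, they have the same orbits on $Z$.

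Suppose that $k\in K$ and $k'\in K'$ satisfy $kp=k'p$. Then $\nu=k^{-1}k'$ normalizes $\fg$ and fixes $p$, so it preserves $E_p$. Moreover, $\pi(p+\nu x)=\pi(p+x)$, so $\nu$ is the identity on $E_p$. By Lemma \ref{lem:trivial}, $k=k'$. As $Kp=K'p$, we conclude that $K=K'$.
\end{proof}

Theorem \ref{mainthm}(1) follows from Theorem \ref{thrm:Kaehler}, Lemma \ref{lem:wide}, and Theorem \ref{thrm:lift}. Note that it holds whenever $Z$ has a wide point.

\section{The case of diffeomorphisms}
\label{sec:diffeo}

In this section we assume the hypotheses of Theorem \ref{mainthm}(2). By Proposition \ref{prop:graded}, we may identify $M_0'$ with $M_0$ and $\R[M_0']$ with $\R[M_0]$. The graded algebra $\R[M_0]$ then has a second bracket $\{\,,\}'$ of degree $-2$. We will show that it arises from a linear symplectic form on $V$.

Let $V_\C=V\otimes_\R\C\cong V\oplus V^*$, and let $N\subset V_\C$ be the zero scheme of the complexified moment map. Let $N^\circ$ be the open set of points of $N$ with closed $G$-orbit and trivial isotropy group. The properties in the next lemma are familiar for large representations, compare \cite{HSSsing}. We verify them under our hypothesis.

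\begin{lemma}
\label{lem:shell}
The scheme $N$ is an irreducible normal complete intersection whose singular locus has codimension at least $3$. The set $Z^\circ$ is contained in $N^\circ$ and is Zariski dense in $N$, and $N\smallsetminus N^\circ$ has codimension at least $2$ in $N$.
\end{lemma}
\begin{proof}
Let $k=2r+1$, or $k=2$ if $r=1$. The $r$ equations of $N$ have independent differentials at every point with finite isotropy group. An element of $\fg_\rho$ has rank $2\rho$ on $V_\C$. By \eqref{eq:modular}, the points of $V_\C$ with infinite isotropy therefore have codimension at least
\[
    \min_\rho\,(2\rho-\dim\fg_\rho+1)\geq2k+2\geq r+3.
\]
So $N$ is a complete intersection that is smooth outside a subset of codimension $3$. It is normal by Serre's criterion, and irreducible because it is a cone.

The real points of $V_\C$ lie in the shell of the unitary representation $V\oplus V^*$, so $Z^\circ\subset N^\circ$ by the Kempf--Ness theorem. By Lemma \ref{lem:wide}, $Z^\circ$ is nonempty. It is open in the set of smooth real points of $N$, and hence Zariski dense.

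By the Hilbert--Mumford criterion, a point whose orbit is not closed or whose isotropy is infinite lies in $GW_\lambda$, where $W_\lambda\subset V_\C$ is the sum of the nonnegative weight spaces of a nontrivial one-parameter subgroup $\lambda$. Only finitely many sets $GW_\lambda$ occur. The codimension of $W_\lambda$ is the rank on $V$ of the generator of $\lambda$, which is at least $k+1$. Since $W_\lambda$ is stable under a Borel subgroup, $GW_\lambda$ has codimension at least $k+1-(r-1)/2\geq r+2$ in $V_\C$.

At any other point $v$ of $N$, Luna's theorem models $N$ on $G\times_{G_v}(T_vN/\fg v)$, and the finite group $G_v$ acts symplectically on $T_vN/\fg v$. This action is faithful because $N^\circ$ is dense. The fixed space of each nontrivial element is a proper symplectic subspace, so it has codimension at least $2$.
\end{proof}

In particular, $\C[M_0]=\C[N]^G=\C[N^\circ]^G$, and a quadratic form on $V$ that vanishes on $Z^\circ$ is a linear combination of the components of $J$.

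\begin{lemma}
\label{lem:constant}
The bracket $\{\,,\}'$ is nondegenerate on $Z^\circ/K$. The pullback to $Z^\circ$ of the corresponding symplectic form is the restriction of a constant $K$-invariant $2$-form $\tilde\omega$ on $V$.
\end{lemma}
\begin{proof}
The quotient $X=N^\circ/G$ is a smooth open subset of $N\git G$ of dimension $2d$, where $d=n-r$. The two brackets define regular bivector fields $\Pi$ and $\Pi'$ on $X$, and $\Pi$ is nondegenerate. Write $(\Pi')^d=c\,\Pi^d$. Then $c\in\C[N^\circ]^G=\C[M_0]$ is homogeneous of degree zero, so it is constant. It is nonzero because $\{\,,\}'$ is nondegenerate on a dense open subset of $M_0$. Hence $\Pi'$ is the inverse of a regular symplectic form on $X$.

The pullback $\sigma$ of this form to $N^\circ$ is closed and has weight $2$ under scaling. Thus $\sigma=d\alpha$, where $2\alpha$ is the contraction of $\sigma$ with the Euler field. The sheaf of K\"ahler differentials of $N$ has the resolution
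\[
    0\to\mathcal O_N^{r}\to\mathcal O_N^{2n}\to\Omega^1_N\to0.
\]
As $N$ is Cohen--Macaulay and its singular locus has codimension at least $3$, the sheaf $\Omega_N^1$ has depth at least $2$ at every point of codimension at least $2$. So $\alpha$ extends to a section of $\Omega^1_N$ over $N$. It is therefore the restriction of a polynomial $1$-form on $V_\C$, which we may take to have weight $2$. The differential of this form is constant and restricts to $\sigma$. Restrict it to $V$, take the real part, and average over $K$.
\end{proof}

Let $\omega$ be the given symplectic form on $V$, and let $V^\fk$ be the subspace annihilated by $\fk$.

\begin{lemma}
\label{lem:split}
The form $\tilde\omega$ is nondegenerate, and its quadratic moment map has zero set $Z$. There is a decomposition $V=V^\fk\oplus\bigoplus_\lambda V_\lambda$ into complex $K$-submodules, indexed by nonzero real numbers and orthogonal for both forms, such that $\tilde\omega=\lambda\omega$ on $V_\lambda$ and $\fk=\bigoplus_\lambda\big(\fk\cap\mathfrak u(V_\lambda)\big)$.
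\end{lemma}
\begin{proof}
Write $\tilde\omega(v,w)=\omega(v,\Phi w)$, where $\Phi$ is real linear and commutes with $K$. For $\xi\in\fk$, the bilinear form $\tilde\omega(v,\xi w)=\omega(v,\Phi\xi w)$ is symmetric. Its quadratic form vanishes at each $v\in Z^\circ$, since $v$ is tangent to $Z^\circ$ and $\xi v$ is tangent to the orbit. It is therefore a component of $J$, which means that $\Phi\fk\subset\fk$.

The map $\Phi$ preserves $V^\fk$ and its orthogonal complement $\fk V$. Each $\Phi\xi$ is complex linear and skew-Hermitian. Hence $\Phi$ is complex linear on $\fk V$, and
\[
    \ip{\Phi\xi v}{w}=-\ip{v}{\xi\Phi w}=\ip{\xi v}{\Phi w}
\]
shows that it is Hermitian there. Let $V_\lambda$ be its eigenspaces in $\fk V$, with orthogonal projections $P_\lambda$. On $\fk V$ these projections are polynomials in $\Phi$, so $P_\lambda\fk\subset\fk$. This gives the decomposition of $\fk$, and $P_\lambda\fk\neq0$ for each $\lambda$.

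Let $p\in Z^\circ$. Then $P_\lambda p\neq0$, for otherwise $P_\lambda\fk$ would annihilate $p$. Moreover, $P_\lambda p\in E_p$, because $\ip{P_\lambda p}{\xi p}=\ip{p}{P_\lambda\xi p}=0$. Clearly $V^\fk\subset E_p$ as well. So if $\Phi$ had a kernel, that kernel would meet $E_p$ nontrivially, contradicting Lemma \ref{lem:constant}. Thus $\Phi$ is invertible and $\Phi\fk=\fk$, so the two moment maps have the same zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(2)]
Give the real vector space $V$ a $K$-invariant Hermitian structure with symplectic form $\tilde\omega$, and call the result $\tilde V$. On $V_\lambda$ we take a multiple of the given structure if $\lambda>0$, and of its conjugate if $\lambda<0$. By Lemmas \ref{lem:constant} and \ref{lem:split}, $\tilde V$ has shell $Z$, and its symplectic quotient is $M_0$ with the bracket $\{\,,\}'$. The rank of an element of $\fk\otimes\C$ on either $V$ or $\tilde V$ is half of its rank on $V_\C$, so $\tilde V$ is very large by Lemma \ref{lem:modular}. By part (1), $(K,\tilde V)$ is equivalent to $(K',V')$. This gives the required real linear isomorphism.

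If $K$ is connected, then $V^\fk=V^K=\{0\}$, and $K$ is the product of its images $K_\lambda\subset\U(V_\lambda)$. A compact connected Lie group has an automorphism, the Chevalley involution, that turns each representation into its conjugate. Applying it to the $K_\lambda$ with $\lambda<0$ shows that $(K,\tilde V)$ is equivalent to $(K,V)$.
\end{proof}

\section{Small representations}
\label{sec:small}

We end with two examples that mark the limits of Theorems \ref{mainthm} and \ref{thrm:Kaehler}.

\subsection{Two groups with the same quotient}
\label{subsec:duality}

This example rests on the classical self-duality of the Grassmannian of planes in $\C^4$. Let $\SU_2$ act from the right on $4\times2$ matrices $Y$, and let $P_0$ be the symplectic quotient. The shell is defined by the condition that $Y^*Y$ is a scalar $t$. The algebra $\C[P_0]$ is generated by the entries of $M=YY^*$, the $2\times2$ minors of $Y$, and their conjugates.

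For $t>0$, choose $Y^\perp$ such that $(Y\,|\,Y^\perp)\in\sqrt t\,\SU_4$, and let $\iota[Y]$ be the class of the complex conjugate of $Y^\perp$. Then $\iota$ replaces $M$ by $t-\bar M$ and, up to sign, each minor by the complementary one. So $\iota$ is a graded regular diffeomorphism of $P_0$ that is holomorphic and preserves $h$. Since $h$ is a K\"ahler potential, $\iota$ is a symplectomorphism.

Let the circle act on the rows of $Y$ with weights $w=(2,2,2,-4)$, or with weights $w'=(-1,-1,-1,5)$. As $w_j'=1-w_j$ and $\tr M=2t$, we have
\[
    \sum_jw_j'(t-M_{jj})=\sum_jw_jM_{jj}.
\]
Thus $\iota$ matches the moment maps of the two circle actions on $P_0$, and it descends to a graded regular symplectomorphism between their quotients. These are the linear symplectic quotients of $\C^8$ by subgroups isomorphic to $\SU_2\times\Sp^1$ and $\U_2$, respectively. In both cases, the nonempty sets $\fg_\rho$ have $\rho=4,5,7,8$ and dimensions $2,3,3,4$, so both representations are $2$-modular.

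\subsection{A quotient that is not normal}
\label{subsec:nonnormal}

Here we prove Theorem \ref{thrm:NonNormal}. Let $V$ consist of the tuples $(v,X_1,X_2,w)$, where $v$ is a column of length $2$, the $X_i$ are $3\times2$ matrices, and $w$ is a row of length $3$. Let $K$ be the image of $\SU_2\times\SU_3\times\T^3$, where $(g,g',\tau_0,\tau_1,\tau_2)$ sends this tuple to
\[
    \big(\tau_0gv,\ \tau_1g'X_1g^{-1},\ \tau_2g'X_2g^{-1},\ (\tau_0\tau_1\tau_2)^{-2}w(g')^{-1}\big).
\]
With $t=|w|^2$, the shell is given by
\begin{equation}
\label{eq:shell}
\begin{gathered}
    |v|^2=|X_1|^2=|X_2|^2=2t,\\
    X_1^*X_1+X_2^*X_2=t+vv^*,\qquad X_1X_1^*+X_2X_2^*=t+w^*w.
\end{gathered}
\end{equation}

Let $V'=\C^3$ have coordinates $(z,x_1,x_2)$ and squared norm $5|z|^2+2|x_1|^2+2|x_2|^2$. Let $K'$ be the group of diagonal unitary matrices that fix $f_1=z^5x_1^2$ and $f_2=z^5x_2^2$. Its identity component is the circle with weights $(-2,5,5)$. With $s_i=|x_i|^2$, the shell $Z'$ is given by $|z|^2=s_1+s_2$, and we denote this common value by $t$ as well.

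Let $W\subset V$ be the subspace of tuples of the block form
\[
    v=\begin{pmatrix}v_1\\0\end{pmatrix},\qquad
    X_i=\begin{pmatrix}\xi_i&0\\0&y_i\end{pmatrix},\qquad
    w=(\eta^*,0),
\]
with $\xi_1,\xi_2,\eta\in\C^2$. Define $\Psi\co Z'\to W$ by $\Psi(0)=0$ and
\begin{equation}
\label{eq:normalform}
    v_1=\sqrt2z_0,\qquad\eta^*=(z_1,0),\qquad
    (\xi_1\,|\,\xi_2)=\begin{pmatrix}\sqrt2x_1&\sqrt2x_2\\-\epsilon\bar x_2&\epsilon\bar x_1\end{pmatrix},
\end{equation}
where $z_0=z_1=z$, $\epsilon=z/\bar z$, and $(y_1,y_2)=(x_2,x_1)$. Substitution in \eqref{eq:shell} shows that $\Psi(Z')\subset Z$. The map $\Psi$ commutes with complex scalars, and $h\circ\Psi=7t=h'$.

The block decomposition in the next proof is an instance of the way quiver moduli split along a face of the cone of weights, as in Derksen and Weyman \cite{DW}.

\begin{lemma}
\label{lem:param}
The map $\Psi$ induces a surjection $M_0'\to M_0$.
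\end{lemma}
\begin{proof}
Take a nonzero point of $Z$. Let $P$ be the orthogonal projection onto $\C v$, and let $P'$ be the orthogonal projection onto a plane containing $X_1v$ and $X_2v$. By \eqref{eq:shell},
\[
    3t=\sum_i|X_iP|^2=\sum_i|P'X_iP|^2\leq\sum_i|P'X_i|^2=2t+|wP'|^2\leq3t.
\]
Hence $P'X_i=X_iP$ and $wP'=w$, so we can move the point into $W$. Using the upper left $\SU_2\subset\SU_3$, we arrange that $\eta^*=(z_1,0)$. By \eqref{eq:shell}, the point then has the form \eqref{eq:normalform} with
\[
    |z_0|^2=|z_1|^2=s_1+s_2=t,\qquad|\epsilon|=1,\qquad|y_1|=|x_2|,\qquad|y_2|=|x_1|.
\]

Let $\T^7$ rotate the parameters $z_0,z_1,\epsilon,x_1,x_2,y_1,y_2$. An element of $K$ with $g=\diag(a,a^{-1})$ and $g'=\diag(b_1,b_2,b_3)$ multiplies $z_0$, $z_1$, $\epsilon$, $x_i$, and $y_i$ by
\[
    \tau_0a,\qquad(\tau_0\tau_1\tau_2)^{-2}b_1^{-1},\qquad\tau_1\tau_2b_1b_2a^{-2},\qquad\tau_ib_1a^{-1},\qquad\tau_ib_3a.
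\]
The characters for $z_0,z_1,\epsilon,x_1,x_2$ are independent, and the monomials $z_0^2z_1\epsilon x_1y_2$ and $z_0^2z_1\epsilon x_2y_1$ are fixed. So $K$ realizes exactly those rotations that fix these two monomials. In particular, we can make $z_0=z_1>0$, $\epsilon=1$, and $(y_1,y_2)=(x_2,x_1)$, which puts the point in the image of $\Psi$. Finally, an element of $K'$ rotates the parameters of $\Psi$ while fixing both monomials, so $\Psi$ maps $K'$-orbits into $K$-orbits.
\end{proof}

We next describe $\calB=\C[M_0']$, a subring of the ring of polynomial functions on the quadric $Z'$. Write $x^{[j]}$ for $x^j$ if $j\geq0$ and for $\bar x^{-j}$ otherwise. Then $\calB$ is a free $\C[s_1,s_2]$-module with basis
\[
    z^{[5i+5j]}x_1^{[2i]}x_2^{[2j]},\qquad(i,j)\in\Z^2.
\]
Put $c=x_1^2\bar x_2^2$. The basis elements are exactly the monomials in two cyclically consecutive members of the list $f_1,f_2,\bar c,\bar f_1,\bar f_2,c$. Summing the corresponding geometric series gives
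\begin{equation}
\label{eq:HilbB}
    \Hilb_\calB(q)=\frac{1+q^4+2q^7-2q^{11}-q^{14}-q^{18}}{(1-q^2)^2(1-q^4)(1-q^7)^2}.
\end{equation}
The basis also shows that the ideal $I=(t,f_1,f_2,\bar f_1,\bar f_2)$ is the intersection of $\calB$ with the ideal generated by $z$ and $\bar z$, and that
\[
    \calB/I=\C[s_1,c,\bar c]/(c\bar c-s_1^4).
\]
Exchanging $x_1$ and $x_2$ induces an involution $\sigma$ of $\calB/I$, with $\sigma s_1=-s_1$ and $\sigma c=\bar c$.

\begin{proposition}
\label{prop:ring}
Pullback by $\Psi$ identifies $\C[M_0]$ with the subring of those elements of $\calB$ whose image in $\calB/I$ is fixed by $\sigma$.
\end{proposition}
\begin{proof}
Pullback is injective by Lemma \ref{lem:param}; call its image $\calA$. Let $f$ be a $K$-invariant polynomial on the real vector space $V$. Its restriction to $W$ is invariant under $\SU_2\subset\SU_3$. By the first fundamental theorem, it is a polynomial in $v_1$, $y_1$, $y_2$, the scalar products and determinants of $\xi_1,\xi_2,\eta$, and the conjugates of all of these. Under $\Psi$,
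\begin{gather*}
    \xi_i^*\xi_j=t\delta_{ij}+\bar x_ix_j,\qquad\eta^*\xi_i=\sqrt2zx_i,\qquad\eta^*\eta=t,\\
    \det(\xi_1\,|\,\xi_2)=\sqrt2z^2,\qquad\det(\eta\,|\,\xi_1)=-z\bar x_2,\qquad\det(\eta\,|\,\xi_2)=z\bar x_1.
\end{gather*}
So $f\circ\Psi$ is a $K'$-invariant polynomial, and $\calA\subset\calB$.

Modulo $z$ and $\bar z$, all of these generators take the same values as at the point $\Psi_0(x_1,x_2)\in W$ with $v_1=0$, $\eta=0$, $\xi_i=(x_i,0)^t$, and $(y_1,y_2)=(x_2,x_1)$. At this point the middle rows of the $X_i$ vanish, and their other rows form the matrices $\diag(x_1,x_2)$ and $\diag(x_2,x_1)$. A pair of signed permutation matrices in $\SU_2\times\SU_3$ therefore takes $\Psi_0(x_1,x_2)$ to $\Psi_0(x_2,x_1)$. Hence the image of $f\circ\Psi$ in $\calB/I$ is fixed by $\sigma$.

For the converse, we exhibit invariants. Let $e=x_1\bar x_2$ and $b=c-\bar c$. Under $\Psi$, the matrices $S=X_1^*X_1-|w|^2$ and $T=X_2^*X_1$ become $\diag(s_1,-s_1)$ and $\diag(e,\bar e)$. So $\calA$ contains $|w|^2=t$ and
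\begin{align*}
    \det S&=-s_1^2, & v^*Sv&=2ts_1,\\
    \tr T\tr T^*&=c+\bar c+2s_1s_2, & \tr(ST)\tr T^*&=s_1b,\\
    (v^*Tv)\tr T^*&=2t(c+s_1s_2).
\end{align*}
For $\{i,j\}=\{1,2\}$, it also contains
\[
    (wX_iv)\det(X_j\,|\,X_iv)=\pm4f_i,\qquad(wX_iSv)\det(X_j\,|\,X_iv)=\pm4s_1f_i,
\]
and their conjugates. It follows that $s_1s_2=ts_1-s_1^2$, $s_2^2$, $c+\bar c$, $tb$, and $b^2=(c+\bar c)^2-4s_1^2s_2^2$ lie in $\calA$. Thus $\calA+\calA s_1+\calA b$ is a ring containing the generators of $\calB$, so it equals $\calB$.

The identities $f_1\bar c=s_1^2f_2$ and $f_2c=s_2^2f_1$ show that $f_ib\in\calA$. So each of the five generators of $I$ multiplies $1$, $s_1$, and $b$ into $\calA$, and $I\subset\calA$. Finally, $\sigma$ negates the images of $s_1$ and $b$. If the image of $a_0+a_1s_1+a_2b$ is fixed by $\sigma$, where $a_i\in\calA$, then $a_1s_1+a_2b\in I\subset\calA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:NonNormal}]
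Since $\Psi$ commutes with complex scalars, \eqref{eq:holo} shows that it embeds $\C[V]^G$ in $\C[V']^{G'}=\C[f_1,f_2]$. We have just seen that $f_1$ and $f_2$ are in the image. So $\Psi$ induces an isomorphism $V'\git G'\to V\git G$ carrying $h'$ to $h$, and both quotients have real dimension $4$.

By Proposition \ref{prop:ring}, $\calB/\calA$ is the $(-1)$-eigenspace of $\sigma$ in $\calB/I$. It has a basis consisting of the $s_1^i$ with $i$ odd and the $s_1^i(c^j-(-1)^i\bar c^j)$ with $i\geq0$ and $j\geq1$. Its Hilbert series is therefore $q^2/\big((1-q^2)(1-q^4)\big)$. Subtracting this from \eqref{eq:HilbB} gives \eqref{eq:Hilb}. As the Hilbert series differ, Proposition \ref{prop:graded} shows that $M_0$ and $M_0'$ are not diffeomorphic.

The element $s_1=(ts_1)/t$ of the fraction field of $\calA$ has its square in $\calA$ but does not lie in $\calA$, so $\calA$ is not normal. The ideal $I$ has height $2$ in the $4$-dimensional domain $\calA$. If $\calA$ were Cohen--Macaulay, then $I$ would contain a regular sequence $a_1,a_2$. The relation $a_2(a_1s_1)=a_1(a_2s_1)$ in $\calA$ would give $a_1s_1\in a_1\calA$, and so $s_1\in\calA$, a contradiction. Both properties are unaffected by extending scalars from $\R$ to $\C$, so $\R[M_0]$ is neither normal nor Cohen--Macaulay.
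\end{proof}

Every point of the shell in this example has infinite isotropy group, since the $6$-dimensional diagonal torus in the proof of Lemma \ref{lem:param} acts on the normal forms through a $5$-dimensional quotient. We do not know whether the conjecture of \cite{HSSsing} holds when principal isotropy groups are finite, or when $K$ is semisimple.

\end{document}
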